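# On undecidability and saturation points in stochastic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Markov decision processes (MDPs) with non-negative weights, conditional expectations and the conditional value-at-risk can be optimized exactly because there is a saturation point: a bound on the accumulated weight beyond which no memory is needed. Piribauer and Baier asked how far this carries over to stochastic games, and what happens when constraints are combined. We show that two constraints can make the problem undecidable. No algorithm decides whether, in an unweighted turn-based stochastic game, the controller can reach the goal with probability at least 1/2 and, conditioned on reaching it, in at most 7 expected steps. Undecidability also holds for a pair of constraints on the mean and the variance, and for two discounted rewards with any two distinct discount factors. Strategies may be randomized and may use unbounded memory. On the positive side, we bound the number of vertices of two-objective Pareto curves in stopping games, exponentially and independently of the rewards. This gives an exponential-space algorithm for these games. Together with saturation points, it shows that any two constraints on the expectation, the value-at-risk and the conditional value-at-risk are decidable.

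## 1 Introduction

Turn-based stochastic games extend MDPs by an adversary who resolves part of the non-determinism. With weights on the actions, they model the resource use of a controller whose environment is partly random and partly unknown.

The *conditional stochastic shortest path problem* (SSPP) concerns the expected accumulated weight under the condition that a goal is reached [4]. In the *partial SSPP*, runs that miss the goal count as 0 [9]. Piribauer and Baier [16, 17] proved that these problems, and the optimization of the conditional value-at-risk (CVaR), are Skolem-hard in MDPs with integer weights. With non-negative weights, all three are solvable by means of a saturation point [4, 9, 16]. Two questions are raised in the conclusion of [16]. Do these saturation points transfer to stochastic games? Can constraints on the expectation, the value-at-risk (VaR) and the CVaR be combined?

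Combinations are hard to avoid. A controller that only minimizes the conditional expected cost will deliberately fail once a run has become expensive. A useful specification must therefore also bound the probability of success from below.

Such a pair of constraints looks harmless. Each constraint is decidable alone, and the pair is decidable in MDPs. Moreover, stopping games with two total-reward objectives are decidable [6].

**Contributions.** Our main result is that this pair is undecidable in games, even if every step has weight 1. The same construction covers two other standard trade-offs. We complement it by proving decidability for the neighbouring combinations.

*Table 1: Overview of the results. Weights are non-negative and undiscounted games are stopping.*

| constraints | in stochastic games | for comparison |
|---|---|---|
| $\Pr(\Diamond goal)\ge p$ and $CE\le\vartheta$ | **undecidable**, Thm. 6 | decidable in MDPs, Prop. 15 |
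| mean $\ge m$ and variance $\le v$ | **undecidable**, Thm. 7 | |
| two rewards, distinct discount factors | **undecidable**, Thm. 8 | decidable in MDPs [8] |
| two total rewards | in EXPSPACE, Cor. 12 | decidable [6] |
| $\Pr(\Diamond goal)\ge p$ and $CE\ge\vartheta$ | decidable, Thm. 14 | |
| $CE\le\vartheta$ alone | decidable, Thm. 14 | |
| any two of expectation, VaR, CVaR | decidable, Thm. 16 | CVaR alone in MDPs [16] |

The source of undecidability is the following. Let $W$ be the accumulated weight. The first pair of constraints is equivalent to the family

$$\mathbb E[(B-W)\mathbf 1_{\Diamond goal}]\ge p\,(B-\vartheta)\qquad\text{for all }B\ge\vartheta .$$

The quantity $B-W$ behaves like a counter that can only decrease, which is why a single constraint saturates. But the controller does not know for which $B$ it is being tested. At a state of the adversary, it has to guarantee one affine function of $B$ in both branches. If one branch bounds this function at a low value of $B$ and the other at a high value, the function is bounded at all values in between. In this way the adversary can effectively *increase* the counter, although no weight is negative.

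**Related work.** Multi-objective stochastic games were introduced in [10], where undecidability is shown for deterministic strategies. That proof depends on determinism [6]. Brenguier and Forejt [6] showed that two-objective Pareto curves in stopping games are polygons. Their argument excludes accumulation points and does not count vertices. Approximation is treated in [2] and qualitative objectives in [12].

For games with non-negative weights, saturation points for partial expectations are due to Chen et al. [9], and the entropic risk is treated in [3]. For MDPs, combinations of expectation, VaR and CVaR with terminal weights are studied in [14], and the variance-penalized expectation in [18].

We borrow three ideas. Piecewise-linear maps are known to simulate machines [13]. Subtraction has been eliminated from value iteration by offsets in [5] and by pairs of states in [16]. The convexity used by our adversary is of the kind that underlies the splitting lemma of Aumann and Maschler [1].

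## 2 Preliminaries

**Stochastic games.** A *game* is a finite MDP with rational probabilities and weights in $\mathbb N$, whose states are divided between a *controller* and an *adversary*. A *strategy* maps finite paths to distributions over enabled actions. We write $\sigma$ for strategies of the controller and $\pi$ for those of the adversary. A strategy has *finite memory* if it depends only on the current state and the mode of a deterministic finite automaton reading the path.

Absorbing states have weight 0, and $goal$ is one of them. A game has *unit weights* if all other steps have weight 1. It is *stopping* if an absorbing state is reached almost surely under all strategies. In that case the number of steps until absorption has exponential tails. Its expectation is at most $|S|\,p_{\min}^{-|S|}$, where $S$ is the set of states and $p_{\min}$ the least positive probability.

**Queries.** Let $W$ be the weight accumulated until absorption and let $\mathbf 1_g$ be the indicator of $\Diamond goal$. The partial expectation is $PE=\mathbb E[W\mathbf 1_g]$, and the conditional expectation is $CE=PE/\Pr(\Diamond goal)$. We read $CE\bowtie\vartheta$ as $\mathbb E[(W-\vartheta)\mathbf 1_g]\bowtie 0$.

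As in [16], let $\mathit{VaR}_q=\sup\{r:\Pr(W\le r)\le q\}$ for $q\in(0,1)$. The conditional value-at-risk is the mean of the worst $q$-fraction of outcomes. By [19],

$$\mathit{CVaR}_q=\max_{t\in\mathbb R}\Big(t-\tfrac1q\,\mathbb E[(t-W)^+]\Big),$$

and the maximum is attained at $t=\mathit{VaR}_q$.

A *query* is a conjunction of constraints with rational thresholds. A strategy $\sigma$ *achieves* it if all constraints hold under $(\sigma,\pi)$ for every $\pi$.

**Saturation points.** A number $K$ is a *saturation point* of an achievable query if some strategy achieves the query and is memoryless on all paths of weight at least $K$.

## 3 Undecidability

> **Main result** (Theorems 6, 7, 8). Achievability of each of the following queries is undecidable:
> 1. $\Pr(\Diamond goal)\ge\frac12$ and $CE\le 7$, in stopping games with unit weights;
> 2. $\mathbb E[W]\ge7$ and $\mathrm{Var}[W]\le\frac{98}3$, in stopping games with unit weights;
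> 3. lower bounds on two expected discounted rewards, for any fixed rational discount factors $1>\gamma_1>\gamma_2>0$.

We first reduce the halting problem to an auxiliary game whose payoffs are affine functions. Afterwards we translate this game into each of the three queries.

### 3.1 Games with lines as payoffs

Fix a rational $\rho\in(0,1)$ and one of two *scales*:

- the *additive* scale, with $\xi_n=n$, $\psi(b)=b-1$ and $\kappa=1$;
- the *geometric* scale, with $\xi_n=\kappa^n$ and $\psi(b)=b/\kappa$, for a rational $\kappa>1$.

A *line* is an affine function $x\colon\mathbb R\to\mathbb R$. Its value at *level* $n\in\mathbb Z$ is $x[n]=x(\xi_n)$. Define

$$(Tx)(b)=\rho\,x(\psi(b)),\qquad\text{so that}\qquad (Tx)[n]=\rho\,x[n-1].$$

The map $T$ is linear, invertible and monotone for the pointwise order, and $T^m\to0$.

The slopes between consecutive points $(\xi_n,\rho^n)$ are strictly increasing. Hence, for each line $x$ and each $a>0$, the sequence $a\rho^n-x[n]$ is a strictly convex function of $\xi_n$. We refer to this fact as *convexity*.

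A *line game* has finitely many *positions*. Each position is defined by a finite term

$$\tau::= f\;\mid\; Tz\;\mid\;\max(\tau,\tau)\;\mid\;\min(\tau,\tau)\;\mid\;\textstyle\sum_i p_i\tau_i ,$$

where $f$ is a rational line, $z$ is a position and $(p_i)$ is a rational distribution. The controller chooses at $\max$, the adversary at $\min$, and sums are resolved randomly. At a leaf $Tz$, a *round* is completed and play continues in $z$. A play that stops at a leaf $f$ after $N$ completed rounds has payoff $T^Nf$. Infinite plays have payoff 0.

The coefficients of all payoffs are uniformly bounded, so each pair of strategies has an expected payoff $X$, which is again a line. A strategy of the controller *secures* the line $x$ if $X\ge x$ on all of $\mathbb R$ against every adversary. It *weakly secures* $x$ if $X\ge x$ on $[\xi_0,\infty)$ against every adversary.

**Three lines.** Let $L$ be a rational line with $L[0]=1$ and $L[\pm1]<\rho^{\pm1}$. It exists by convexity. Choose a rational $\eta\in(0,1)$ such that

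$$L[n]+\eta\le(1-\eta)\rho^n \tag{1}$$

holds for $n=\pm1$. The inequality fails for $n=0$, so by convexity it holds for all $n\ne0$.

Let $C$ be the line with $C[-3]=\rho^{-3}$ and $C[0]=1$. By convexity,

$$C[n]<\rho^n\qquad\text{for } n<-3\text{ and for } n>0. \tag{2}$$

For a rational $\varepsilon\in(0,\frac12)$, define the line $Y$ by

$$C=\varepsilon\,T^2C+\varepsilon L+(1-2\varepsilon)\,Y. \tag{3}$$

As $\varepsilon\to0$, the line $Y$ tends to $C$. So we can fix $\varepsilon$ with $\varepsilon\kappa<1$, $Y[0]>0$ and $Y[\pm4]<\rho^{\pm4}Y[0]$. By convexity,

$$Y[n]<\rho^n\,Y[0]\qquad\text{for all } n\in4\mathbb Z\setminus\{0\}. \tag{4}$$

We abbreviate $L_n=T^nL$, $C_n=T^nC$ and $Y_n=T^nY$.

### 3.2 Encoding a two-counter machine

Take a two-counter machine started with both counters at 0. Each instruction is one of the following:

- an increment;
- a test, which jumps to one instruction if its counter is zero, and otherwise decrements it and jumps to another;
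- the halting instruction $q_H$, which we treat as a jump to itself.

It is undecidable whether $q_H$ is reached [15].

We describe a configuration by the counter values $c_1,c_2$ and by indicators $a_q\in\{0,1\}$ of the current instruction. For a test $q$ of counter $c_i$, put $t_q=\min(a_q,c_i)$. This is 1 exactly if $q$ is current and decrements. After one step, the value of $c_i$ is

$$c_i+\sum_{q\text{ increments }c_i}a_q-\sum_{q\text{ tests }c_i}t_q .$$

The new value of $a_r$ is the sum of:

- $a_q$, over the increments and the halting instruction that lead to $r$;
- $a_q-t_q$, over the tests whose zero branch leads to $r$;
- $t_q$, over the tests whose other branch leads to $r$.

A *signed variable* is one of the variables $c_i,a_q$ or its negative. Note that $-\min(a,b)=\max(-a,-b)$. So for some $k\ge1$, the new value of each signed variable $z$ is a sum of at most $k$ summands. Each summand is a signed variable, or the maximum or minimum of two.

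We use the signed variables as positions. Let $\Psi_z$ be the random term that selects each summand for $z$ with probability $1/k$, with every signed variable $z'$ replaced by the leaf $Tz'$. The remaining probability is divided equally between the leaves for the positions $c_1$ and $-c_1$.

Let $v_n(z)$ be the value of $z$ after $n$ steps of the machine, divided by $k^n$. Evaluating $\Psi_z$ with the number $v_{n-1}(z')$ at each leaf $Tz'$ gives $v_n(z)$. In particular, $|v_n(z)|\le1$. Define the position $z$ by

$$z=\max\big(L+\eta\,v_0(z),\ \Psi_z\big).$$

**Lemma 1.** *Let $n\ge0$ and start in $z$.*

*(a) The controller can secure $L_n+\eta\rho^nv_n(z)$.*

*(b) The adversary can ensure $X[n]\le\rho^n(1+\eta v_n(z))$.*

*Proof.* We use induction on $n$.

(a) For $n=0$, the controller stops. For $n>0$, it enters $\Psi_z$ and resolves maxima according to $v_{n-1}$. At a leaf $Tz'$ it can secure $L_n+\eta\rho^nv_{n-1}(z')$. These lines are parallel, so maxima, minima and averages act on their constant terms only. The claim follows.

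(b) Let $n=0$. Stopping at once gives $1+\eta v_0(z)$ at level 0. Stopping after $N\ge1$ rounds gives at most $\rho^N(L[-N]+\eta)\le1-\eta$ by (1). Never stopping gives 0. All these numbers are at most $1+\eta v_0(z)$.

Let $n>0$. Stopping at once gives at most $(1-\eta)\rho^n$ at level $n$, by (1). In $\Psi_z$, the adversary resolves minima according to $v_{n-1}$ and then plays for level $n-1$. This bounds the payoff at a leaf $Tz'$ by $\rho^n(1+\eta v_{n-1}(z'))$, and the claim follows. ∎

Let $\mathit{chk}$ be the position $-a_{q_H}$. Then $v_n(\mathit{chk})=0$ if the machine has not halted within $n$ steps, and $v_n(\mathit{chk})<0$ otherwise.

### 3.3 Raising the level

Lemma 1 detects halting within $n$ steps at level $n$. We need one test that covers all levels. In [16] this is done by an initial loop whose weight has the opposite sign. No such weight is available here, and the adversary takes over its role.

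**Sources.** For $y\in\{C,Y\}$ we add four positions

$$s^y_0=\max(y,\,Ts^y_3),\qquad s^y_i=Ts^y_{i-1}\quad(i=1,2,3).$$

Let $\mathrm{Src}_n(y)$ be the term $Ts^y_{(n-1)\bmod4}$. The adversary has no choices in it. Its possible payoffs are 0 and the lines $T^my$ with $m\ge1$ and $m\equiv n \pmod 4$.

**Lemma 2.** *Let $n\ge1$.*

*(a) In $\mathrm{Src}_n(y)$, the controller can secure $T^ny$.*

*(b) Every expected payoff $X$ of $\mathrm{Src}_n(C)$ satisfies $X[n-3]\le C_n[n-3]$.*

*(c) Every expected payoff $X$ of $\mathrm{Src}_n(Y)$ satisfies $X[n]\le Y_n[n]$. Equality requires that the controller stops after exactly $n$ rounds with probability 1.*

*Proof.* For (a), stop after $n$ rounds. Now let $m\equiv n\pmod4$. Since $n-m-3\notin\{-2,-1\}$, we get from (2) that

$$C_m[n-3]=\rho^mC[n-m-3]\le\rho^{n-3}=C_n[n-3].$$

For $m\neq n$, (4) gives

$$Y_m[n]=\rho^mY[n-m]<\rho^nY[0]=Y_n[n].$$

Both right-hand sides are positive, so they also exceed the payoff 0. Taking expectations proves (b) and (c). ∎

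**The loop.** We add four positions $u_n$, with indices read modulo 4:

$$u_n=\min\Big(\mathrm{Src}_n(C),\ \ \varepsilon\,Tu_{n+1}+\varepsilon\,T\mathit{chk}+(1-2\varepsilon)\,\mathrm{Src}_n(Y)\Big).$$

Applying $T^n$ to (3) gives the matching identity

$$C_n=\varepsilon\,TC_{n+1}+\varepsilon\,TL_{n-1}+(1-2\varepsilon)\,Y_n. \tag{5}$$

Play starts in $u_3$. *Stage* $n\ge3$ is the visit to $u_n$ after $n-3$ passes through the loop.

**Lemma 3.** *If the machine does not halt, the controller can secure $C_3$ from $u_3$.*

*Proof.* If the loop is left at stage $n$, the controller secures $C_n$ in $\mathrm{Src}_n(C)$, the line $L_{n-1}$ in $\mathit{chk}$, or $Y_n$ in $\mathrm{Src}_n(Y)$. This is possible by Lemmas 1(a) and 2(a).

Fix an adversary. Let $X_n$ be the expected payoff from stage $n$ on, and let $\lambda_n$ be the probability that the adversary takes the second option at that stage. By (5),

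$$X_n-C_n\ge\lambda_n\,\varepsilon\,T(X_{n+1}-C_{n+1})\quad\text{on }\mathbb R.$$

Since $T$ is monotone, we obtain for every $m$

$$X_3-C_3\ge\lambda_3\cdots\lambda_{m+2}\,\varepsilon^m\,T^m(X_{m+3}-C_{m+3}).$$

The right-hand side tends to 0. ∎

**Lemma 4.** *Suppose that $\sigma$ weakly secures $C_3$ from $u_3$. Then the machine does not halt. Moreover, for each $n\ge3$, if $\mathrm{Src}_n(Y)$ is entered at stage $n$, then $\sigma$ stops there after exactly $n$ rounds.*

*Proof.* Consider the behaviour of $\sigma$ at stage $n$. Let $P_n$ be its expected payoff from $\mathit{chk}$ against the adversary of Lemma 1(b) for level $n-1$. Let $Q_n$ be its expected payoff in $\mathrm{Src}_n(Y)$. Put

$$d_n=L_{n-1}[n-1]-P_n[n-1],\qquad e_n=Y_n[n]-Q_n[n].$$

Both numbers are non-negative by Lemmas 1(b) and 2(c). Moreover, $d_n>0$ if the machine halts within $n-1$ steps. So it suffices to show that all $d_n$ and $e_n$ vanish.

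Define lines $G_n$ by $G_3=C_3$ and

$$G_n=\varepsilon\,TG_{n+1}+\varepsilon\,TP_n+(1-2\varepsilon)\,Q_n. \tag{6}$$

We claim that $\sigma$ weakly secures $G_n$ from stage $n$ on. Assume this for $n$. Let $X$ be the expected payoff from stage $n+1$ on against any adversary. At stage $n$, the adversary can obtain $\varepsilon TX+\varepsilon TP_n+(1-2\varepsilon)Q_n$. Hence $TX\ge TG_{n+1}$ on $[\xi_0,\infty)$. This means $X\ge G_{n+1}$ on $[\xi_{-1},\infty)$, which proves the claim.

Let $D_n=(C_n-G_n)[n-2]$. The first option of the adversary and Lemma 2(b) give

$$(C_n-G_n)[n-3]\ge0 .$$

Subtracting (6) from (5) at level $n$ gives

$$(C_n-G_n)[n]=\varepsilon\rho\,D_{n+1}+\varepsilon\rho\,d_n+(1-2\varepsilon)\,e_n .$$

On both scales, $\xi_{n-2}=(1-\mu)\xi_{n-3}+\mu\xi_n$ for some $\mu\in(0,1)$ independent of $n$. The function $C_n-G_n$ is affine. With $\omega=\mu\varepsilon\rho$, we conclude

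$$D_n\ge\omega D_{n+1}+\omega d_n+\mu(1-2\varepsilon)e_n. \tag{7}$$

We have $C_n[n-2]>0$, and $G_n[n-2]$ is at most the value of an expected payoff at $\xi_{n-2}$. So $D_n\ge-A(1+\xi_{n-2})$ for a constant $A$. Since $\omega\kappa<1$, it follows that $\liminf_m\omega^mD_{m+3}\ge0$. Iterating (7) now yields

$$0=D_3\ge\sum_{n\ge3}\omega^{n-3}\big(\omega d_n+\mu(1-2\varepsilon)e_n\big).$$

All summands are non-negative, so all of them are 0. ∎

Finally, we add the initial position

$$z_0=\min\Big(0,\ \tfrac12\,Tu_3+\tfrac12\,(-C_4)\Big).$$

If $X$ is the expected payoff from $u_3$, the second option has expected payoff $\frac12T(X-C_3)$. Lemmas 3 and 4 therefore give the following.

**Proposition 5.** *Fix $\rho$ and a scale. From a two-counter machine one can compute a line game with terms of depth at most 3 and an initial position $z_0$ such that:*

*(a) if the machine does not halt, the controller can secure 0;*

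*(b) if the machine halts, the controller cannot weakly secure 0.*

**Running rewards.** For the translations it is convenient to have no stopping leaves. Replace each leaf $f$ by $Tz_f$, where $z_f=Tz_f$ is a new position. Give $z_f$ the reward $r(z_f)=T^{-1}f-f$, and give all other positions reward 0. Let $z_k$ denote the position after $k$ rounds. By telescoping, the payoff of every play is

$$\sum_{k\ge0}T^k\,r(z_k). \tag{8}$$

We also pad the terms with trivial moves, so that each round takes exactly three steps.

### 3.4 Conditional and partial SSPP

**Theorem 6.** *Given a stopping game with unit weights, it is undecidable whether the controller can achieve $\Pr(\Diamond goal)\ge\frac12$ and $CE\le7$. The same holds with $PE\le\frac72$ in place of $CE\le7$.*

*Proof.* Use the additive scale and $\rho=\frac12$. Before each round, insert a step that tosses a fair coin. On heads, the round is played. On tails, the game moves to an *exit state* of the current position. From there it is absorbed without further decisions. The resulting game is stopping, and its strategies correspond to those of the line game.

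Let $N$ be the number of completed rounds. Under all strategies, $\Pr(N=k)=2^{-k-1}$, so $N$ has mean 1 and variance 2. If absorption takes $Z$ steps from the exit state, then $W=4N+1+Z$. Hence, for every real $b$,

$$7+4b-W=4(b-N)+6-Z. \tag{9}$$

Let $X$ be the expected payoff of the corresponding strategies in the line game. By (8),

$$\mathbb E\big[r(z_N)(b-N)\big]=\sum_{k\ge0}2^{-k-1}\,\mathbb E\big[r(z_k)(b-k)\big]=\tfrac12X(b), \tag{10}$$

where the expectations in the middle are taken in the line game.

Write each reward in the form

$$r(z)(b)=\alpha_1(z)\,(4b+5)+\alpha_3(z)\,(4b+3).$$

For $i\in\{1,3\}$, let the exit state of $z$ lead to $goal$ in $Z=i$ steps with probability $\frac14+\delta\alpha_i(z)$. The remaining probability leads to another absorbing state. Here $\delta>0$ is a rational small enough for these numbers to be probabilities. By (9) and (10),

$$\mathbb E\big[(7+4b-W)\mathbf 1_g\big]=\mathbb E[2(b-N)+2]+\tfrac\delta2X(b)=2b+\tfrac\delta2X(b).$$

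Comparing slopes shows that $\Pr(\Diamond goal)\ge\frac12$ iff the slope of $X$ is non-negative. Setting $b=0$ shows that $CE\le7$ iff $X(0)\ge0$. Setting $b=-\frac74$ shows that $PE\le\frac72$ iff $X(-\frac74)\ge0$.

So the two queries ask for $X\ge0$ on $[0,\infty)$ and on $[-\frac74,\infty)$, respectively. By Proposition 5, each is achievable iff the machine does not halt. ∎

### 3.5 Mean and variance

**Theorem 7.** *Given a stopping game with unit weights in which $goal$ is the only absorbing state, it is undecidable whether the controller can achieve $\mathbb E[W]\ge7$ and $\mathrm{Var}[W]\le\frac{98}3$.*

*Proof.* We change only the exit states. For $\alpha_1+\alpha_2+\alpha_3=0$, the function $-\sum_i\alpha_i(4b+6-i)^2$ is a line. Every line arises in this way, because the three squares are linearly independent. Let $\alpha_i(z)$ be the coefficients representing $r(z)$. For $i\in\{1,2,3\}$, let the exit state of $z$ lead to $goal$ in $Z=i$ steps with probability $\frac13+\delta\alpha_i(z)$, for a small rational $\delta>0$.

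For $\delta=0$, the weight $W$ would have mean 7 and variance $32+\frac23=\frac{98}3$. By (9) and (10),

$$\mathbb E\big[(7+4b-W)^2\big]=\tfrac{98}3+16b^2-\tfrac\delta2X(b).$$

Let $X'$ be the slope of $X$. Comparing coefficients gives

$$\mathbb E[W]=7+\tfrac\delta{16}X',\qquad \mathrm{Var}[W]=\tfrac{98}3-\tfrac\delta2X(0)-\big(\tfrac\delta{16}X'\big)^2 .$$

So a strategy that secures 0 achieves the query.

Suppose that $\sigma$ does not weakly secure 0. Then some adversary obtains $X'<0$ or $X(0)<0$. In the first case, the constraint on the mean fails. In the second case, the adversary can obtain $\lambda X$ for any $\lambda\in(0,1]$, by mixing with the option 0 in $z_0$. For small $\lambda$, the variance then exceeds $\frac{98}3$. Proposition 5 completes the proof. ∎

### 3.6 Two discount factors

For a reward function $r_i$ on states, let $R_i=\mathbb E[\sum_{j\ge0}\gamma_i^{\,j}\,r_i(s_j)]$, where $s_j$ is the state after $j$ steps.

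**Theorem 8.** *Fix rationals $1>\gamma_1>\gamma_2>0$. Given a game with rational reward functions $r_1,r_2$, it is undecidable whether the controller can achieve $R_1\ge0$ and $R_2\ge0$.*

*Proof.* Use the geometric scale with $\rho=\gamma_1^3$ and $\kappa=(\gamma_1/\gamma_2)^3$. Write $r(z)(b)=r_1(z)+r_2(z)\,b$. Pay these rewards in the first of the three steps of a round, and pay 0 in the other two.

By (8), $X(b)=R_1+R_2b$. So the query asks for $X\ge0$ on $[0,\infty)$. This interval contains $[\xi_0,\infty)$, and Proposition 5 applies. ∎

By adding constants to the rewards and adjusting the thresholds, the rewards can be made non-negative.

**Corollary 9.** *Each query of Theorems 6 and 7 has achievable instances that admit no saturation point and no finite-memory strategy.*

*Proof.* Take a machine that does not halt. The proofs above show that every strategy achieving the query weakly secures 0, and hence weakly secures $C_3$ from $u_3$.

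By Lemma 4, at stage $n$ it goes around the cycle of $\mathrm{Src}_n(Y)$ for exactly $n$ rounds and then stops. So after arbitrarily large weights, it first continues and later stops in the same position $s_0^Y$. Thus there is no saturation point.

All these rounds lie on a single path, and $n$ is unbounded. A finite memory would repeat a mode in $s_0^Y$ before stopping, and would then never stop. ∎

## 4 Saturation points

We turn to the queries that remain decidable. In each case, a saturation point reduces the query to a finite game with two total-reward objectives. For the CVaR, the rewards of this game depend on an unknown real number. We therefore need a bound on Pareto curves that is uniform in the rewards.

### 4.1 The number of vertices of a Pareto curve

Consider a stopping game with $n$ states. As in [6], we assume that each non-absorbing state is random or belongs to a player who picks one of two successors $t,t'$. Each state $s$ carries a reward vector in $\mathbb R^2$. It is collected at every visit, but only once in an absorbing state. Let $M\ge1$ bound the expected number of steps until absorption, from every state and under all strategies.

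We identify a vector $(x_1,x_2)$ with the function $\theta\mapsto(1-\theta)x_1+\theta x_2$ on $[0,1]$. Let $\ell_s$ be the reward of $s$. Let $h_s$ be the upper envelope of the vectors of expected total rewards that the controller can guarantee from $s$. It is convex and Lipschitz continuous.

The set of these vectors is convex and downward closed. It is also closed, by compactness of the space of strategies. So a vector is achievable iff it lies below $h_s$.

By [10] (see also [6]), the achievable sets satisfy one-step equations. They use the convex hull of the union for the controller, the intersection for the adversary, and weighted Minkowski sums for random states. Rationality of the rewards plays no role in this. In terms of the envelopes, the equations read

$$h_s-\ell_s=\begin{cases}0&\text{if $s$ is absorbing,}\\ \sum_tP(s,t)\,h_t&\text{if $s$ is random,}\\ \max(h_t,h_{t'})&\text{if $s$ belongs to the controller,}\\ \mathrm{vex}\min(h_t,h_{t'})&\text{if $s$ belongs to the adversary.}\end{cases}\tag{11}$$

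Here $\mathrm{vex}$ denotes the largest convex minorant. All these operations are non-expansive in the supremum norm. As the game is stopping, (11) has only one continuous solution.

Let $g_s$ be the right derivative of $h_s$, which is non-decreasing. Let $J\subseteq(0,1)$ be an open interval and let $s$ be a player's state.

- The state $s$ is *calm* on $J$ if, on $J$, either $h_s$ is affine or $h_s-\ell_s$ coincides with $h_t$ for one successor $t$.
- The state $s$ is *tied* on $J$ if $g_t-g_{t'}$ takes both a value $\le0$ and a value $\ge0$ on $J$.

The following lemma is proved in Appendix A.

**Lemma 10.** *Let $s$ be a player's state.*

*(a) At each point of $(0,1)$, the right derivative of $h_s-\ell_s$ lies between $g_t$ and $g_{t'}$.*

*(b) If $s$ is not tied on $J$, then at most five points cut $J$ into intervals on each of which $s$ is calm.*

**Theorem 11.** *For all real rewards, the functions $h_s$ are piecewise affine, and together they have fewer than $(18nM)^n$ breakpoints.*

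*Proof.* Call an open interval a *block* if some $h_s$ is not affine on it. Put $R=\lfloor2nM\rfloor+1$.

*Claim.* Let $J$ contain disjoint open intervals $J_1,\dots,J_R$. Suppose that each player's state is calm on $J$ or is tied on every $J_i$. Then $J$ is not a block.

To prove the claim, let $\mathrm{osc}(J)=\sum_s(\sup_Jg_s-\inf_Jg_s)$. By monotonicity, some $J_i$ satisfies $\mathrm{osc}(J_i)\le\mathrm{osc}(J)/R$. Fix $\theta_0\in J_i$ and $\theta\in J$, and put $\Delta_s=|g_s(\theta)-g_s(\theta_0)|$. Then:

- For absorbing $s$, we have $\Delta_s=0$.
- For random $s$, we have $\Delta_s\le\sum_tP(s,t)\Delta_t$.
- For calm $s$, we have $\Delta_s\le\max(\Delta_t,\Delta_{t'})$.
- For $s$ tied on $J_i$, we have $|g_t(\theta_0)-g_{t'}(\theta_0)|\le\mathrm{osc}(J_i)$. Lemma 10(a) then gives $\Delta_s\le\max(\Delta_t,\Delta_{t'})+\mathrm{osc}(J_i)$.

Let both players always move to a successor with the larger $\Delta$. Summing the inequalities along the resulting Markov chain gives $\Delta_s\le M\,\mathrm{osc}(J_i)$. Hence

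$$\mathrm{osc}(J)\le\frac{2nM}R\,\mathrm{osc}(J).$$

So $\mathrm{osc}(J)=0$, which proves the claim.

We now show by induction on $k$: if at most $k$ player's states are not calm on $J$, then $J$ contains fewer than $(6R)^k$ disjoint blocks. For $k=0$, this follows from the claim.

Let $k>0$ and suppose that $J$ contains $(6R)^k$ disjoint blocks. Divide $J$ into $R$ intervals $J_i$, each containing $6(6R)^{k-1}$ of these blocks. By the claim, some state $s$ is neither calm on $J$ nor tied on some $J_i$. Cut this $J_i$ according to Lemma 10(b).

Each cut destroys at most one block, and there are at most six parts. So some part contains at least $(6R)^{k-1}$ blocks. On this part, at most $k-1$ states are not calm. This contradicts the induction hypothesis.

Finally, take $J=(0,1)$ and $k=n$, and note that $6R\le18nM$. ∎

**Corollary 12.** *Achievability in stopping games with two rational total-reward objectives is in EXPSPACE. Moreover, if the rewards and thresholds are semialgebraic functions over $\mathbb Q$ of real parameters, it is decidable whether the query is achievable for some value of the parameters.*

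*Proof.* Introduce real variables for a grid $0=\theta_0<\dots<\theta_m=1$, with $m=\lceil(18nM)^n\rceil$, and for all values $h_s(\theta_i)$. Require that the interpolating functions are convex and satisfy (11).

At a controller's state, this says that on each cell $h_s-\ell_s$ equals one successor's function and dominates the other. At an adversary's state, it says that $h_s-\ell_s$ lies below both functions, and meets their minimum at 0, at 1 and wherever its slope changes. These are Boolean combinations of polynomial inequalities.

By Theorem 11 and uniqueness, these conditions are satisfiable and describe the true envelopes. Add the condition that the threshold vector lies below $h_{s_{init}}$.

The resulting existential sentence has exponential size, since $\log M$ is polynomial. The existential theory of the reals is in PSPACE [7]. Parameters only add existential variables. ∎

### 4.2 Conditional SSPP

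The next lemma is the saturation property for partial expectations from [9], in the form that we need. Appendix B contains a proof.

**Lemma 13.** *Consider a stopping game in which one player maximizes and the other minimizes. One can compute rationals $p_s,e_s,K$ and one memoryless strategy for each player with the following property. From every state $s$, these strategies are optimal for $\Pr(\Diamond goal)$, with value $p_s$. For all $w\ge K$, they are also optimal for $\mathbb E[(w+W)\mathbf 1_g]$, with value $p_sw+e_s$.*

**Theorem 14.** *In stopping games, the following queries have computable saturation points and are decidable:*

*(a) $\Pr(\Diamond goal)\ge p$ and $CE\ge\vartheta$;*

*(b) $CE\le\vartheta$.*

*Proof.* (a) Apply Lemma 13 with the controller maximizing. Consider a path that ends in $s$ and has weight $N\ge K+\vartheta$. The memoryless strategy guarantees $p_s$ for $\Pr(\Diamond goal)$. At the same time, it guarantees $p_s(N-\vartheta)+e_s$ for $\mathbb E[(W-\vartheta)\mathbf 1_g]$, where $W$ includes $N$. No strategy guarantees more in either coordinate.

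So we can record the weight in the state until it reaches $K+\vartheta$, and then stop with this pair as reward. If $goal$ is reached earlier, with weight $N$, the reward is $(1,N-\vartheta)$. This is a finite stopping game, and Corollary 12 applies.

(b) Argue in the same way with the controller minimizing and with a single objective. ∎

In (b), the controller eventually minimizes the probability of reaching the goal. A lower bound on this probability pulls in the opposite direction at arbitrarily large weights. Without an adversary, this conflict is harmless.

**Proposition 15.** *In stopping MDPs, the query $\Pr(\Diamond goal)\ge p$ and $CE\le\vartheta$ is decidable.*

*Proof.* Let $p^*$ be the maximal probability of reaching $goal$. If $p>p^*$, the answer is no. If $p=p^*$, delete all actions that do not preserve the maximal probability and apply Theorem 14(b).

Let $p<p^*$ and put $h(B)=\max_\sigma\mathbb E[(B-W)\mathbf 1_g]$. The pairs $(\Pr(\Diamond goal),\mathbb E[(\vartheta-W)\mathbf 1_g])$ that strategies can produce form a compact convex set. By separation, the query is achievable iff $h(B)\ge p(B-\vartheta)$ for all $B\ge\vartheta$.

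We have $h(B)\ge p^*B-\max_\sigma\mathbb E[W]$. So the inequality holds for all $B$ above a computable bound $B^*$.

Apply Lemma 13 with the controller minimizing. Then $K+B^*$ is a common saturation point for all $B\le B^*$. On $[\vartheta,B^*]$, the function $h$ is therefore the optimal value in one finite MDP with terminal rewards affine in $B$. It is thus the maximum of finitely many computable lines, and the inequality can be checked. ∎

### 4.3 Expectation, value-at-risk and conditional value-at-risk

**Theorem 16.** *In stopping games, every conjunction of two constraints of the forms $\mathbb E[W]\ge e$, $\mathit{VaR}_q\ge v$ and $\mathit{CVaR}_q\ge c$ is decidable. The two constraints may use different values of $q$.*

*Proof.* The constraint $\mathit{VaR}_q\ge v$ is equivalent to $\Pr(W<v)\le q$.

Let $E$ be a computable upper bound on $\mathbb E[W]$ under all strategies. By Markov's inequality, $\mathit{VaR}_q$ always lies in $I=[0,E/(1-q)]$. So $\mathit{CVaR}_q$ is the maximum over $t\in I$ of

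$$F_t=t-\tfrac1q\,\mathbb E[(t-W)^+].$$

This expression is concave and continuous in $t$, and affine in the distribution of $W$. For fixed $\sigma$, the distributions that the adversary can produce form a convex set, because strategies can be mixed. As $I$ is compact, the minimax theorem [11] gives

$$\inf_\pi\max_{t\in I}F_t=\max_{t\in I}\inf_\pi F_t.$$

Thus $\sigma$ achieves $\mathit{CVaR}_q\ge c$ iff, for some $t\in I$, it achieves $F_t\ge c$.

Choose an integer $K$ above all the thresholds $v$ and intervals $I$ that occur. Record $\min(W,K)$ in the state. Then $-\mathbf 1_{W<v}$ and $t-\frac1q(t-W)^+$ are rewards of absorbing states, and $W$ itself is a total reward. We obtain a finite stopping game with two objectives. Its rewards are piecewise linear in at most two parameters $t$, so Corollary 12 applies. ∎

## 5 Conclusion

Non-negative weights guarantee neither saturation points nor decidability in stochastic games. The conditional SSPP with a guarantee on the probability of success is undecidable, already when the weight just counts steps. Removing the adversary, dropping the guarantee, or reversing the inequality on the conditional expectation restores decidability. Mean–variance queries and queries with two discount factors are undecidable by the same mechanism. In contrast, the expectation, the VaR and the CVaR can be combined in pairs.

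All our undecidability proofs need both an adversary and two constraints. They say nothing about the Skolem problem or about single objectives in MDPs. Our decidability results assume stopping games and do not cover the long-run objectives of [16]. We also leave open whether the exponential space bound of Corollary 12 is optimal.

## Appendix

### A Proof of Lemma 10

Write $f=h_s-\ell_s$. If $s$ belongs to the adversary, let $\Gamma$ be the set of points where $f=\min(h_t,h_{t'})$. This set is closed and contains 0 and 1. The function $f$ is affine on each interval of its complement.

(a) If $f$ is a maximum, its right derivative at each point equals $g_t$ or $g_{t'}$.

Now let $s$ belong to the adversary and let $\theta\in(0,1)$. Suppose first that points of $\Gamma$ accumulate at $\theta$ from the right. Then $f$ agrees with one of $h_t,h_{t'}$ at $\theta$ and along a sequence decreasing to $\theta$. So their right derivatives at $\theta$ agree.

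Otherwise, $f$ is affine on an interval $[\alpha,\beta]$ with $\alpha\le\theta<\beta$ and $\alpha,\beta\in\Gamma$. Let $a$ be its slope there. At $\alpha$, the function $f$ touches some $h_i$ from below, where $i\in\{t,t'\}$. Hence $a\le g_i(\alpha)\le g_i(\theta)$. At $\beta$, it touches some $h_j$ from below. Hence $a$ is at least the left derivative of $h_j$ at $\beta$, which is at least $g_j(\theta)$. So $a$ lies between $g_t(\theta)$ and $g_{t'}(\theta)$.

(b) If $s$ is not tied, then $h_t-h_{t'}$ is strictly monotone on $J$. Cut $J$ at its zero, if there is one. Consider a part $J'$ on which, say, $h_t<h_{t'}$. A controller's state is calm on $J'$.

For an adversary's state, we show that $\Gamma\cap J'$ is an interval, possibly empty. Otherwise, $J'$ would contain an interval of the complement of $\Gamma$ together with both its endpoints. There $f$ would be a chord of the convex function $h_t$, and hence at least $h_t$. This contradicts $f<h_t$.

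On $\Gamma\cap J'$ we have $f=h_t$, and on each side of it $f$ is affine. So two more cuts in each of the two parts suffice. ∎

### B Proof of Lemma 13

We use that stopping games with a single total-reward objective have computable rational values and optimal memoryless strategies for both players.

Let $p_s$ be the value of $\Pr(\Diamond goal)$ from $s$. Call an action $\alpha$ in $s$ *preserving* if $\sum_tP(s,\alpha,t)\,p_t=p_s$. As the game is stopping, each strategy that uses only preserving actions is optimal for this objective.

Restrict the game to preserving actions and give the pair $(s,\alpha)$ the reward $p_s\cdot wgt(s,\alpha)$. Let $e_s$ be the values of this total-reward game, and fix optimal memoryless strategies for it. Put $V_s(w)=p_sw+e_s$ and

$$V_{s,\alpha}(w)=\sum_tP(s,\alpha,t)\,V_t\big(w+wgt(s,\alpha)\big).$$

If $\alpha$ is preserving, then $V_{s,\alpha}(w)$ is no better for the owner of $s$ than $V_s(w)$, with equality for the chosen action. If $\alpha$ is not preserving, then $V_{s,\alpha}$ is an affine function of $w$ whose slope is strictly worse for the owner than $p_s$. So we can compute a $K$ such that no action improves on $V_s(w)$ when $w\ge K$.

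Let $w\ge K$, and let $W_j$ be the weight accumulated in the first $j$ steps. Since weights are non-negative, $w+W_j\ge K$ for all $j$. Therefore $V_{s_j}(w+W_j)$ is a submartingale under the maximizer's chosen strategy, and a supermartingale under the minimizer's, whatever the other player does.

At absorption, this process equals $(w+W)\mathbf 1_g$. It grows at most linearly in $j$, and the time to absorption has exponential tails. Optional stopping now gives the claim. ∎
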